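\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\L{{\mathbb L}}
\def\D{{\mathcal D}}

\begin{document}

\title[A SHORT PROOF OF A DEVIATION BOUND]{A SHORT PROOF OF THE $F$-SOBOLEV DEVIATION BOUND FOR
MARKOV PROCESSES.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the bound of Cattiaux and Guillin for
$$\P_\nu\left(\frac1t\int_0^tV(X_s)\,ds-\int V d\mu\ \geq\ R\right)$$
when the invariant measure $\mu$ of the Markov process $X$ satisfies an $F$-Sobolev inequality. The
Feynman-Kac semi-group, the identification of its generator and the Lumer-Phillips theorem are
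replaced by the fundamental theorem of calculus along a path. The same argument yields Wu's
deviation inequality for every integrable $V$, with no closability assumption. We also observe that
the assumptions of Cattiaux and Guillin force $F$ to be a multiple of the logarithm, and we give a
bound which holds for other $F$'s.
\end{abstract}

\maketitle

\section{\bf Introduction, framework and a first bound.}\label{Intro}

Let $(X_t,(\P_x)_{x\in E})$ be a conservative Markov process in continuous time, with values in a
Polish space $E$ and with invariant probability measure $\mu$. As usual, the process is jointly
measurable and its semi-group $(P_t)_{t\geq0}$ is strongly continuous on $\L^2(\mu)$; both
properties hold if the paths are right continuous. We write $(L,D(L))$ for the generator in
$\L^2(\mu)$ and $\|\cdot\|_2$ for the norm of this space. The initial law $\nu$ has a density
$d\nu/d\mu\in\L^2(\mu)$. No symmetry is assumed.

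When $\mu$ is ergodic, the time averages of any $V\in\L^1(\mu)$ converge to $\int Vd\mu$, and one
would like to control the error at a given time $t$. For bounded $V$, Wu \cite{Wu} proved that
\begin{equation}\label{eqwu}
\P_\nu\left(\frac1t\int_0^tV(X_s)\,ds\geq a\right)\ \leq\
\Big\|\frac{d\nu}{d\mu}\Big\|_2\,
\exp\Big(-t\,\sup_{\lambda\geq0}\{\lambda a-\Lambda(\lambda V)\}\Big),
\end{equation}
where $\Lambda(V)$ is the supremum of $\int Vf^2d\mu+\langle Lf,f\rangle_\mu$ over the $f\in D(L)$
with $\|f\|_2=1$. The main theorem of Cattiaux and Guillin (\cite{CG}, Theorem 2.1, restated as
Theorem \ref{thmmain} below) is an explicit bound for possibly unbounded $V$ under an $F$-Sobolev
inequality. They obtain it by estimating $\Lambda$ and quoting \eqref{eqwu}.

Most of the work is thus inside \eqref{eqwu}, whose standard proof has three steps. One shows that
the Feynman-Kac operators form a strongly continuous semi-group on $\L^2(\mu)$, one identifies its
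generator as $L+V$ with domain $D(L)$, and one applies the Lumer-Phillips theorem. This scheme is
laid out in \cite{BR}, Section 3, and is still in use, see e.g.\ \cite{BG}. It is well known that
the third step may be replaced by differentiating the $\L^2$ norm and using Gronwall's lemma
(compare \cite{KL}, Appendix 1, Section 7), but this leaves the first two. The methods of
\cite{HL} and \cite{Zhu} are designed for other assumptions and lead to Bernstein type bounds, not
to the exponent of \cite{CG}.
\smallskip

We shall do without the three steps. Denote by $\D$ the set of those $f\in D(L)$ which lie between
two positive constants. For $W\in\L^1(\mu)$ put
$$u_t^W(x)=\E_x\left[\exp\int_0^tW(X_s)\,ds\right].$$
This makes sense for $\mu$ almost all $x$, since $\E_\mu\int_0^t|W(X_s)|\,ds=t\int|W|d\mu<+\infty$.

\begin{proposition}\label{propkey}
Let $W\in\L^1(\mu)$ satisfy
\begin{equation}\label{eqform}
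\int Wf^2d\mu\ \leq\ -\langle Lf,f\rangle_\mu\qquad\text{for all }f\in\D .
\end{equation}
Then for all $t>0$ we have $\|u^W_t\|_2\leq1$, and for all $\rho\in\R$
\begin{equation}\label{eqtail}
\P_\nu\left(\int_0^tW(X_s)\,ds\geq\rho\right)\ \leq\ \Big\|\frac{d\nu}{d\mu}\Big\|_2\,e^{-\rho}.
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ be any bounded measurable function. Write $u_s=u_s^U$ and
$$M(a,b)=\exp\int_a^bU(X_r)\,dr,\qquad v_s(x)=\E_x\big[U(X_s)\,M(0,s)\big].$$
A time window can be stretched or shifted. On each path, the fundamental theorem of calculus (for
Lipschitz functions) gives in these two cases
\begin{align*}
M(0,t)-1&=\int_0^tU(X_s)\,M(0,s)\,ds,\\
M(\delta,s+\delta)-M(0,s)&=\int_0^\delta\big(U(X_{s+r})-U(X_r)\big)\,M(r,s+r)\,dr .
\end{align*}
All terms are bounded. Apply $\E_x$, using in the second line the Markov property at times $\delta$
and $r$:
$$u_t-1=\int_0^tv_s\,ds,\qquad\qquad P_\delta u_s-u_s=\int_0^\delta P_r(v_s-Uu_s)\,dr .$$
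By the second equality and strong continuity, $(P_\delta u_s-u_s)/\delta\to v_s-Uu_s$ in
$\L^2(\mu)$ as $\delta\to0$. Hence $u_s\in\D$ and $v_s=Uu_s+Lu_s$. By the first one,
$u_t^2=1+2\int_0^tu_sv_s\,ds$ at every point. Integrating with respect to $\mu$ we get
\begin{equation}\label{eqenergy}
\|u_t\|_2^2\ =\ 1+2\int_0^t\left(\int Uu_s^2\,d\mu+\langle Lu_s,u_s\rangle_\mu\right)ds .
\end{equation}

If $W$ is bounded, take $U=W$: the integrand is non-positive, so $\|u_t^W\|_2\leq1$. In general take
$U=(W\wedge m)\vee(-n)$ with $m,n>0$. Then $W\wedge m\leq U\leq W+(W+n)^-$ and $u_s\leq e^{ms}$, so
that \eqref{eqform} and \eqref{eqenergy} give
$$\|u_t^{W\wedge m}\|_2^2\ \leq\ \|u_t\|_2^2\ \leq\ 1+2t\,e^{2mt}\int(W+n)^-d\mu .$$
Letting $n\to\infty$, and then $m\to\infty$ by monotone convergence, we obtain $\|u_t^W\|_2\leq1$
again. Finally the probability in \eqref{eqtail} is at most $e^{-\rho}\int u_t^Wd\nu$ by Markov's
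inequality, and Cauchy-Schwarz concludes.
\end{proof}

The reduction of a deviation bound to an $\L^2$ estimate is taken from Wu. Shifting the time window
is a classical way to derive the Feynman-Kac formula (\cite{Ok}, Theorem 8.2.1). The closest use of
it that we know is by Huang and Li (\cite{HL}, Lemma 3.1). They compute $Lu_s$ as a pointwise limit,
under a right continuity assumption on $s\mapsto U(X_s)$, in order to bound $\int u_t\,d\mu$ under an
iterated Poincar\'e inequality. We keep the computation in integrated form. It then needs no
regularity of $U$ and shows at once that $u_s$ belongs to the $\L^2$ domain, which is why no theory
of the perturbed semi-group is required.

\begin{remark}
The choice $W=\lambda V-\Lambda(\lambda V)$, for each $\lambda\geq0$ with
$\Lambda(\lambda V)<+\infty$, proves \eqref{eqwu} for every $V\in\L^1(\mu)$, the supremum defining
$\Lambda$ being restricted to $\D$. In \cite{Wu}, Theorem 1, the extension to unbounded $V$ assumes
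that the symmetrized Dirichlet form is closable (see also the remark ending Section 3 of \cite{BR}).
We avoid this assumption because the upper bound on $u_s$ does not depend on the lower truncation
level $n$.
\end{remark}

Two questions remain, and we devote one section to each of them:
\begin{itemize}
\item How does the theorem of \cite{CG} follow from Proposition \ref{propkey}?
\item What is true for the functions $F$ which do not satisfy its assumptions?
\end{itemize}
The proof of the theorem is complete at the end of Section \ref{secsob} and does not use Section
\ref{secF}.

\section{\bf Exponential bounds under an $F$-Sobolev inequality}\label{secsob}

Below $F(0)$ stands for $F(0+)\in[-\infty,0[$, and $F(+\infty)=+\infty$.

\begin{theorem}[Cattiaux and Guillin]\label{thmmain}
Let $F:\,]0,+\infty[\,\to\R$ be continuous, increasing and concave, with $F(1)=0$,
$\lim_{x\to+\infty}F(x)=+\infty$ and
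\begin{equation}\label{eqsub}
F(xy)\leq F(x)+F(y)\qquad\text{for all }x,y>0 .
\end{equation}
Suppose that every $f\in D(L)$ with $\|f\|_2=1$ satisfies
\begin{equation}\label{eqsob}
\int f^2F(f^2)\,d\mu\ \leq\ -\langle Lf,f\rangle_\mu .
\end{equation}
For $V\in\L^1(\mu)$ set
$$H^*(a)=\sup\left\{\lambda a-F\left(\int F^{-1}(\lambda V)\,d\mu\right)\ ;\ \lambda\geq0,\
\lambda V>F(0)\right\},$$
and define $H_c^*$ in the same way with $V-\int Vd\mu$ in place of $V$. Then for all $t>0$ and $R>0$
\begin{equation}\label{eqmain}
\P_\nu\left(\frac1t\int_0^tV(X_s)\,ds-\int Vd\mu\geq R\right)\ \leq\
\Big\|\frac{d\nu}{d\mu}\Big\|_2\,\exp\left(-t\,H^*\Big(R+\int Vd\mu\Big)\right).
\end{equation}
The same holds with $H_c^*(R)$ in place of $H^*(R+\int Vd\mu)$, and this second bound is at least as
good as the first when $F(0)=-\infty$.
\end{theorem}

\begin{proof}
Since $F$ is concave and $F(1)=0$, there is a $c$ such that $F(x)\leq c(x-1)$ for all $x>0$, and
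$c>0$ because $F$ tends to $+\infty$. By \eqref{eqsub},
$$F(x)\ \leq\ nF(x^{1/n})\ \leq\ c\,n\,(x^{1/n}-1)\ \longrightarrow\ c\log x\qquad(n\to\infty).$$
By \eqref{eqsub} again, $F(x)\geq-F(1/x)\geq c\log x$. Hence $F=c\log$. In particular every
$\lambda\geq0$ is allowed, and
$$H^*(a)=\sup_{\lambda\geq0}\,\{\lambda a-c\log Z_\lambda\},\qquad
Z_\lambda=\int e^{\lambda V/c}d\mu .$$
Centring $V$ subtracts $\lambda\int Vd\mu$ from $c\log Z_\lambda$, so $H_c^*(R)=H^*(a)$ for
$a=R+\int Vd\mu$. Only \eqref{eqmain} is left to prove.

Fix $\lambda\geq0$ with $Z_\lambda<+\infty$. Put $W=\lambda V-c\log Z_\lambda$ and $h=e^{W/c}$, so
that $\int h\,d\mu=1$. For $f\in\D$ with $\|f\|_2=1$,
$$Wf^2-f^2F(f^2)\ =\ c\,f^2\log(h/f^2)\ \leq\ c\,(h-f^2).$$
The right hand side has integral $0$, so \eqref{eqsob} gives \eqref{eqform} for these $f$, hence for
all $f\in\D$ by homogeneity. Apply \eqref{eqtail} with $\rho=t(\lambda a-c\log Z_\lambda)$ and
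optimize in $\lambda$.
\end{proof}

\begin{remark}
1) The last display is the usual proof of the entropy inequality. It plays the part of Jensen's
inequality in \cite{CG}.

2) The identification of $F$ is a standard type of argument for subadditive functions, but we have
not seen it applied to this theorem. It shows that Theorem \ref{thmmain} is equivalent to its
log-Sobolev case, which is Corollary 4 in \cite{Wu}. We did not use that corollary; it is reproved
above.

3) The two other theorems of \cite{CG} (Theorems 2.9 and 2.16) are also deduced from \eqref{eqwu} by
estimating $\Lambda$. Proposition \ref{propkey} therefore removes the Feynman-Kac semi-group from
their proofs too. We have no simplification to offer for those estimates of $\Lambda$.
\end{remark}

\section{\bf About the function $F$}\label{secF}

According to Example 2.5 of \cite{CG}, the theorem also applies to multiples of
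$$F_\alpha(x)=\log^\alpha(1+x)-\log^\alpha2,\qquad0<\alpha\leq1 .$$
These functions do not satisfy \eqref{eqsub}, as one sees by letting $x$ and $y$ go to $0$. One
might hope that a different proof would cover them. The next example shows that the conclusion itself
can fail.

\begin{example}\label{excounter}
Let $\mu$ be uniform on $E=\{-1,1\}$ and $Lf=\int fd\mu-f$. If $\|f\|_2=1$, then $f^2$ takes the
values $1\pm s$ for some $s\in[0,1]$, and
$$-\langle Lf,f\rangle_\mu=\frac{(f(1)-f(-1))^2}4\ \geq\ \frac{1-\sqrt{1-s^2}}2\ \geq\
\frac{s^2}4 .$$
Since $s\mapsto\log\frac{2+s}{2-s}$ is convex on $[0,1]$ and vanishes at $0$,
$$\int f^2F_1(f^2)\,d\mu=\frac12\log\Big(1-\frac{s^2}4\Big)+\frac s2\log\frac{2+s}{2-s}
\ \leq\ \Big(\frac{\log3}2-\frac18\Big)s^2\ \leq\ \frac7{16}\,s^2 .$$
Thus \eqref{eqsob} holds for $F=\kappa F_1$ with $\kappa=4/7$. For $V(x)=x$ and
$0\leq\lambda<\kappa\log2$,
$$F\left(\int F^{-1}(\lambda V)\,d\mu\right)=\kappa\log\cosh(\lambda/\kappa)\ \leq\
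\frac{\lambda^2}{2\kappa},$$
and the choice $\lambda=\kappa R$ gives $H^*(R)\geq2R^2/7$ for $R<\log2$.

On the other hand $\E_\mu[X_0X_s]=e^{-s}$. By the central limit theorem for irreducible finite
Markov chains, $t^{-1/2}\int_0^tX_s\,ds$ converges in law to a centred Gaussian variable $N$ of
variance $2$. So \eqref{eqmain} with $\nu=\mu$, $R=r/\sqrt t$ and $t\to\infty$ would give
$\P(N\geq r)\leq e^{-2r^2/7}$ for all $r>0$. This is false, because $\log\P(N\geq r)\sim-r^2/4$ as
$r\to\infty$.
\end{example}

Proposition \ref{propkey} nevertheless provides a bound for any $F$, once the exponent is written
differently. Put $G(x)=xF(x)$ and $G^*(y)=\sup_{x>0}\{xy-G(x)\}$. Since $G^*(y)\geq y-F(1)$, the
integrals below are well defined in $]-\infty,+\infty]$.

\begin{theorem}\label{thmgeneral}
Let $F:\,]0,+\infty[\,\to\R$ be continuous, and suppose that \eqref{eqsob} holds for all $f\in\D$
with $\|f\|_2=1$. For $V\in\L^1(\mu)$ set
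$$K(\lambda)=\inf_{b\in\R}\left\{b+\int G^*(\lambda V-b)\,d\mu\right\}.$$
Then for all $t>0$ and $a\in\R$
$$\P_\nu\left(\frac1t\int_0^tV(X_s)\,ds\geq a\right)\ \leq\ \Big\|\frac{d\nu}{d\mu}\Big\|_2\,
\exp\Big(-t\,\sup_{\lambda\geq0}\{\lambda a-K(\lambda)\}\Big).$$
\end{theorem}

\begin{proof}
Note that $K(\lambda)\geq\lambda\int Vd\mu-F(1)$, and fix $\lambda\geq0$ with $K(\lambda)<+\infty$.
For $f\in\D$ with $\|f\|_2=1$, the definition of $G^*$ gives
$$(\lambda V-b)f^2\ \leq\ f^2F(f^2)+G^*(\lambda V-b).$$
Integrate, use \eqref{eqsob} and take the infimum in $b$. This shows that $W=\lambda V-K(\lambda)$
satisfies \eqref{eqform}, and we conclude with \eqref{eqtail}.
\end{proof}

\begin{remark}
For $F=c\log$ we have $G^*(y)=c\,e^{y/c-1}$ and $K(\lambda)=c\log Z_\lambda$, so we recover
\eqref{eqmain}. The choice $b=0$ is examined in Remark 2.12 of \cite{CG} and found useless for small
$R$. The parameter $b$ is the Lagrange multiplier of the constraint $\|f\|_2=1$. This device is
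classical in convex analysis: up to signs, $K$ is an optimized certainty equivalent in the sense of
Ben-Tal and Teboulle \cite{BT}. For related uses of Orlicz spaces see \cite{WY} and \cite{GLWW},
Section 5.
\end{remark}

\begin{example}
Assume \eqref{eqsob} for $F=\kappa F_\alpha$, with $\kappa>0$ and $0<\alpha\leq1$. Let
$V\in\L^1(\mu)$ be centred, with $\int\exp(\varepsilon(V^+)^{1/\alpha})\,d\mu<+\infty$ for some
$\varepsilon>0$. We check that Theorem \ref{thmgeneral} gives an exponential decay for every $a>0$,
although $V$ need not be bounded from below.

With $\ell=\log(1+x)\geq x/(1+x)$ we have
$$G''(x)=\kappa\alpha\,\ell^{\alpha-2}(1+x)^{-2}\big((2+x)\ell-(1-\alpha)x\big)>0 .$$
Thus $G$ is strictly convex and superlinear, so $G^*$ is finite and differentiable. At
$\gamma=G'(1)$ it satisfies $G^*(\gamma)=\gamma$ and $(G^*)'(\gamma)=1$. Moreover $G^*$ is
non-decreasing, and for $y\geq0$
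$$G^*(y)\ \leq\ (y-F(0))\,F^{-1}(y)\ \leq\
(y-F(0))\exp\big((y/\kappa+\log^\alpha2)^{1/\alpha}\big).$$
Hence $G^*(\gamma+\lambda V)$ is integrable for small $\lambda>0$. By convexity
$(G^*(\gamma+\lambda V)-\gamma)/\lambda$ decreases to $V$ as $\lambda\downarrow0$. Taking
$b=-\gamma$ we get $\limsup_{\lambda\downarrow0}K(\lambda)/\lambda\leq\int Vd\mu=0$, so that
$\lambda a-K(\lambda)>0$ for $\lambda$ small enough.
\end{example}

\end{document}
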